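# Quantum discrete φ⁴ model at finite temperatures: the phase diagram beyond the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase boundary of the quantum discrete φ⁴ model is studied without the mean-field approximation, in any dimension $d\ge2$ and at any anharmonicity. The model is compared with a classical lattice whose on-site potential is the centroid potential of one quantum oscillator. This lattice is proved to overestimate the ordering at every mass $m$ and temperature $t$. Its error is bounded explicitly in a semiclassical domain, and the leading term of the error, of order $m^{-3}$, is found exactly. The true transition temperature is then expressed through the classical one with an error $O(m^{-3})$.

## 1. Introduction

The transition temperature of a ferroelectric is set by thermal and zero-point motion together. The quantum discrete φ⁴ model contains both, and it interpolates between displacive and order-disorder transitions. In reduced variables its Hamiltonian is

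$$
H=\sum_n\Big[-\frac{1}{2m}\frac{\partial^2}{\partial x_n^2}+V_0(x_n)\Big]-\sum_{n,n'}\sigma_{nn'}x_nx_{n'},\qquad
V_0(x)=\frac{\rho}{2}x^2+\frac{\lambda}{4}x^4,\quad \rho=r+4d. \tag{1}
$$

The sites form a periodic cubic lattice $\Lambda$ of side $L\ge3$, and $\sigma$ is its adjacency matrix. The temperature is $t=1/\beta$. The usual parametrization is $\lambda=a$, $r=-a$, with $a\to0$ the displacive limit and $a\to\infty$ the order-disorder limit. We keep $\lambda>0$ and $r$ independent.

Savkin and Rubtsov [1] obtained the phase diagram from the mean-field (MF) condition $4d\chi_1=1$, where $\chi_1$ is the static susceptibility of one oscillator in the potential $V_0$. They observed numerically that the first quantum correction reproduces much of the MF curve, and they put the error of the MF scheme at 30–50%. Monte Carlo results exist for the classical transition temperature $t_{\rm cl}(a)$ [2], for $t=0$ [3], and for the general case [4].

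The rigorous theory is presented in [5, 6]. It gives sufficient conditions for order and for its absence, and convergence of Gibbs states in the classical limit. The two kinds of conditions differ by a factor that tends to one as $d\to\infty$, so at fixed $d$ they do not resolve quantum corrections to the critical point. To our knowledge, even the first correction has not been established for the true critical point at arbitrary $a$. Perturbation theory does not give it directly, because it is not uniform in the volume at the transition.

In this paper we separate the quantum problem from the critical one. Section 2 proves, for all parameters, a bound on the ordered region that refines the MF bound. Section 3 shows that this bound is exact up to a shift of $r$ by $d\lambda/(1260\,m^3t^5)+O(m^{-4})$, and gives explicit domains of 1% and 5% accuracy. Section 4 derives the first two quantum corrections to the true transition temperature.

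The centroid potential is due to Feynman and Hibbs [7] and was developed in [8]. Replacing an interaction by its imaginary-time average is known as the static approximation [9]. Our proofs use reflections as in [10], sum and difference variables as in [11], and comparison of derivatives as in [12].

## 2. The quantum centroid approximation

The Gibbs state of (1) is a measure on $\beta$-periodic paths $x_n(\tau)$. Let $c_n=t\int_0^\beta x_n\,d\tau$ be the centroids. For $0\le s\le1$ consider the action

$$
S_s=\sum_n\int_0^\beta\Big[\frac m2\dot x_n^2+V_0(x_n)\Big]d\tau-\sum_{n,n'}\sigma_{nn'}\Big[s\int_0^\beta x_nx_{n'}\,d\tau+(1-s)\beta c_nc_{n'}\Big]. \tag{2}
$$

Its averages are $\langle\cdot\rangle_{s,r}$, and $\langle X;Y\rangle$ denotes a covariance. The value $s=1$ is the quantum crystal. At $s=0$ the centroids form a classical lattice of type (1), with $V_0$ replaced by the centroid potential

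$$
W(c)=-t\ln\int d\mu(y)\exp\Big(-\int_0^\beta V_0(c+y(\tau))\,d\tau\Big). \tag{3}
$$

Here $\mu$ is the Gaussian measure with covariance $(-m\partial_\tau^2)^{-1}$ on loops of zero time average. We call this system the *centroid lattice*.

Throughout, $O=c_ic_j$ for arbitrary sites $i,j$. A system is *ordered* if $\limsup_{L}|\Lambda|^{-2}\sum_{ij}\langle c_ic_j\rangle>0$, and *disordered* otherwise. All our comparisons hold for each $L,i,j$, so they apply equally to the divergence of the susceptibility.

**Theorem 1.** *For all $\lambda,m,t>0$ and all $r$,*

$$\langle O\rangle_{1,r}\le\langle O\rangle_{0,r}.$$

*Moreover, the centroid lattice is disordered if $4d\chi_1<1$.*

We use the following facts about a finite ferromagnet with pair couplings and even on-site potentials. The letters $X,Y$ denote monomials.

**(G)** Griffiths inequalities [11]: $\langle X\rangle\ge0$ and $\langle X;Y\rangle\ge0$. In particular, $\langle O\rangle$ decreases with $r$.

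**(F)** If $f$ increases in each $x_w^2$, then $\langle O;f\rangle\ge0$. This remains true if the weight is multiplied by a function of the $x_w^2$ whose logarithm has nonnegative mixed second derivatives.

Indeed, given $|x|$, the signs form an Ising ferromagnet. By (G), the conditional average of $O$ increases with $|x|$, and the law of $|x|$ satisfies the FKG lattice condition [13]. It follows also that increasing the derivative of an on-site potential on $x\ge0$ decreases $\langle O\rangle$.

**(B)** Suppose the on-site potentials are even polynomials whose coefficients of degree at least four are nonnegative. Then the Gaussian inequality holds [14, 15]:

$$\langle x_uX\rangle\le\sum_v\langle x_ux_v\rangle\langle\partial X/\partial x_v\rangle .$$

Its four-point case is the Lebowitz inequality.

**(S)** For quartic potentials with leading term $gx^4/4$, the fourth cumulant of $x_{w_1},\dots,x_{w_4}$ is at least $-6g\sum_z\prod_{k=1}^4\langle x_{w_k}x_z\rangle$ [15].

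To apply these facts to (2), replace the time circle by an even number $N$ of points $(k-\frac12)\beta/N$. This gives a finite ferromagnet, and averages of polynomials converge as $N\to\infty$ [6]. The conditioning arguments below are made at finite $N$, with integrals read as Riemann sums. The resulting inequalities are then passed to the limit.

*Proof of Theorem 1.* For $0<\tau<\beta/2$ put

$$
p_n(\tau)=\frac{x_n(\tau)+x_n(-\tau)}{\sqrt2},\qquad q_n(\tau)=\frac{x_n(\tau)-x_n(-\tau)}{\sqrt2}.
$$

Write $w=(k,\tau')$ and $\int dw=\sum_k\int_0^{\beta/2}d\tau'$. The centroids depend only on $p$, and

$$
S_s=S^+(p)+\frac12(q,\mathcal Lq)+\int\Big[\frac\lambda8q_w^4+\frac{3\lambda}4p_w^2q_w^2\Big]dw,\qquad
\mathcal L=-m\partial_\tau^2+\rho-2s\sigma. \tag{4}
$$

The action $S^+$ is ferromagnetic, and $\mathcal L$ has Dirichlet conditions at $0$ and $\beta/2$.

At fixed $p$, the field $q$ is a φ⁴ ferromagnet, with averages $\langle\cdot\rangle_p$. The mixed derivatives of the logarithm of its partition function with respect to $p^2$ are positive multiples of $\langle q_w^2;q_{w'}^2\rangle_p\ge0$. Hence (F) applies to the marginal law of $p$.

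Take $u=(n,\tau)$, $v=(n',\tau)$, and let $g(p)=\langle q_uq_v\rangle_p$. Then

$$
-\frac{\delta g}{\delta p_w^2}=\frac{3\lambda}{4}\langle q_uq_v;q_w^2\rangle_p\ \ge0. \tag{5}
$$

Define $F_{nn'}(\tau)=\langle O;x_n(0)x_{n'}(\tau)\rangle\ge0$. The measure and $O$ are invariant under time translations and reflections. Therefore (5) and (F) give

$$
F_{nn'}(2\tau)-F_{nn'}(0)=-\langle O;q_uq_v\rangle=-\langle O;g\rangle\ge0. \tag{6}
$$

The time average of $F_{nn'}$ is $\bar F_{nn'}=\langle O;c_nc_{n'}\rangle$. Consequently

$$
-\partial_s\langle O\rangle=\beta\sum_{n,n'}\sigma_{nn'}\big[\bar F_{nn'}-F_{nn'}(0)\big]\ge0, \tag{7}
$$

which proves the first claim.

For the second claim, multiply the coupling of the centroid lattice by $\kappa\in[0,1]$ and set $\chi=\beta\sum_j\langle c_0c_j\rangle$. At $\kappa=0$ we have $\chi=\chi_1$. The Lebowitz inequality, averaged over times, gives $d\chi/d\kappa\le4d\chi^2$. Thus $\chi^{-1}\ge\chi_1^{-1}-4d$ at $\kappa=1$, uniformly in $L$. ∎

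The MF theory of the centroid lattice is precisely the quantum MF theory of [1]. That approximation therefore consists of two steps, and both favour order. We next measure the first step.

## 3. The limits

### The domain of applicability

Put

$$
\varepsilon=\frac{\max(-r,0)}{4\pi^2mt^2},\qquad
\theta=\frac{\lambda}{240\,m^2t^3(1-\varepsilon)^2},\qquad
\Delta_0=\frac{d\lambda}{1260\,m^3t^5},\qquad
\Delta=\frac{\Delta_0}{(1-\varepsilon)^3(1-\theta)}. \tag{8}
$$

**Theorem 2.** *If $\varepsilon<1$ and $\theta<1$, then*

$$\langle O\rangle_{0,r+\Delta}\le\langle O\rangle_{1,r}\le\langle O\rangle_{0,r}.$$

*Thus the crystal is ordered if the centroid lattice at $r+\Delta$ is ordered, and disordered if the centroid lattice at $r$ is disordered.*

*Proof.* Let $\omega_l=2\pi lt$. Since $m\omega_l^2+r\ge(1-\varepsilon)m\omega_l^2$ for $l\ge1$, the operator $\mathcal L$ is positive. Its inverse has the nonnegative kernel

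$$
G(n\tau,k\tau')=4t\sum_{l\ge1}G_l(n,k)\sin\omega_l\tau\,\sin\omega_l\tau',\qquad G_l=(m\omega_l^2+\rho-2s\sigma)^{-1}. \tag{9}
$$

By (G), $\langle q_uq_w\rangle_p\le G(u,w)$ for every $p$. By (B), the quantity (5) is then at most $\frac{3\lambda}2G(u,w)G(v,w)$. Hence

$$g+\frac{3\lambda}2\int G(u,w)G(v,w)\,p_w^2\,dw$$

increases with $p^2$. Also $\langle O;p_w^2\rangle=F_{kk}(0)+F_{kk}(2\tau')$. So (F) gives

$$
F_{nn'}(2\tau)-F_{nn'}(0)\le\frac{3\lambda}2\int G(u,w)G(v,w)\big[F_{kk}(0)+F_{kk}(2\tau')\big]dw. \tag{10}
$$

Let $\Psi_z(\tau)=\sum_kF_{k,k+z}(\tau)$, let $\Psi_z^*$ be its maximum over $\tau$, and let $\Phi=\Psi_0(0)$. Then $-\partial_r\langle O\rangle=\beta\Phi/2$.

Take $n'=n$ in (10) and sum over $n$. By (9), translation invariance of $G$, and $\zeta(4)=\pi^4/90$,

$$
\Psi_0^*-\Phi\le6\lambda t\sum_{l\ge1}(m\omega_l^2+r)^{-2}\,(\Phi+\Psi_0^*)\le\theta\,(\Phi+\Psi_0^*).
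$$

Therefore

$$
\Phi+\Psi_0^*\le\frac{2\Phi}{1-\theta}. \tag{11}
$$

Next sum (10) over neighbours and average over $\tau\in(0,\beta/2)$. The average of $\sum_{nn'}\sigma_{nn'}\int G(u,w)G(v,w)\,d\tau'$ is $2t\sum_l(G_l\sigma G_l)(0,0)$. Since $\partial_sG_l=2G_l\sigma G_l$, equations (7) and (11) give

$$
-\partial_s\langle O\rangle\le\frac{D(s)}{1-\theta}\,\big(-\partial_r\langle O\rangle\big),\qquad D(s)=6\lambda t\sum_{l\ge1}\partial_sG_l(0,0). \tag{12}
$$

Neither $D$ nor $\theta$ increases with $r$. Evaluate both at the given $r$, and follow the path

$$r(s)=r+\frac1{1-\theta}\int_s^1D(s')\,ds'.$$

By (12), $\langle O\rangle_{s,r(s)}$ does not decrease with $s$. Hence $\langle O\rangle_{0,r(0)}\le\langle O\rangle_{1,r}$.

It remains to bound $r(0)$. With $z_l=m\omega_l^2+\rho$,

$$
(z_l-2\sigma)^{-1}-z_l^{-1}=2\sigma z_l^{-2}+4\sigma^2z_l^{-2}(z_l-2\sigma)^{-1}.
$$

We have $\sigma_{00}=0$, $(\sigma^2)_{00}=2d$ and $\|\sigma\|=2d$. With $\zeta(6)=\pi^6/945$, this gives

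$$
\int_0^1D\,ds\le48\,d\lambda t\sum_{l\ge1}(m\omega_l^2+r)^{-3}\le\frac{\Delta_0}{(1-\varepsilon)^3}.
$$

Thus $r(0)\le r+\Delta$. ∎

For $\lambda=-r=a$, the ratio $\Delta/a$ is the relative uncertainty in the quadratic coefficient of the double well. Let $d=3$, $\varepsilon\le0.2$ and $\theta\le0.1$. Then this uncertainty is below **1%** for $m^3t^5\ge0.52$, and below **5%** for $m^3t^5\ge0.104$. For example, at $a=16$ it is below 0.2% whenever $m\ge0.3$ and $t\ge2.6$.

### The classical limit

We now show that $\Delta_0$ is the true leading error. From here on, $(\lambda,r,t)$ ranges over a compact set with $\lambda,t>0$, and $m$ is large. The constants $K$, and the threshold for $m$, depend only on this set and on $d$. They do not depend on $L,i,j,s$. The value of $K$ may change from line to line.

**Theorem 3.** *For large $m$,*

$$\langle O\rangle_{0,\,r+\Delta_0+Km^{-4}}\le\langle O\rangle_{1,r}\le\langle O\rangle_{0,\,r+\Delta_0-Km^{-4}}.$$

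The proof needs a bound on higher monomials that stays valid at the critical point.

**Lemma 1.** *Consider a ferromagnet of class* (B). *Suppose that $\langle x_w^2\rangle\le M$ for all $w$ in the system obtained by halving the quartic coefficients and deleting higher powers. Then*

$$
\langle O;x_{w_1}\cdots x_{w_{2k}}\rangle\le K(k,M)\sum_{b<b'}\langle O;x_{w_b}x_{w_{b'}}\rangle .
$$

*Proof.* By linearity take $O=x_ux_v$. Write two independent copies of the system as $(\xi\pm\eta)/\sqrt2$. The left side is a positive combination of terms

$$\langle\xi_u\eta_v\,\xi^B\eta^{B'}\rangle$$

and the same terms with $u,v$ exchanged. Here $B,B'$ split the $2k$ points into two sets of odd size.

Given $\eta$, the field $\xi$ is a ferromagnet of class (B) that depends only on $|\eta|$. By (G), its second moments are at most $M$. Repeated use of (B) gives

$$\langle\xi_u\xi^B\rangle_\eta\le K\sum_{b\in B}\langle\xi_u\xi_{w_b}\rangle_\eta .$$

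The conditional average of $\eta_v\eta^{B'}$ given $|\eta|$ is nonnegative by (G). We may therefore multiply by it and integrate.

Now repeat the argument with $\xi$ and $\eta$ exchanged. The term is bounded by $K\sum_{b\in B,\,b'\in B'}\langle\xi_u\eta_v\xi_{w_b}\eta_{w_{b'}}\rangle$. Each summand is one of the nonnegative terms in the expansion of $2\langle O;x_{w_b}x_{w_{b'}}\rangle$. ∎

We check the hypothesis of the lemma for (2). Shifting one path by a constant gives, for any polynomial $P$ in the centroids,

$$
\beta\Big\langle P\cdot\Big(t\!\int_0^\beta V_0'(x_n)\,d\tau-2\sum_{n'}\sigma_{nn'}c_{n'}\Big)\Big\rangle=\Big\langle\frac{\partial P}{\partial c_n}\Big\rangle. \tag{13}
$$

Take $P=c_n$. We have $\langle c_nc_{n'}\rangle\le\langle c_n^2\rangle$, and (G) gives $\langle c_nx_n^3\rangle\ge\langle c_n^2\rangle^2$. Hence $r\langle c_n^2\rangle+\lambda\langle c_n^2\rangle^2\le t$.

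Furthermore, $\langle x_n^2\rangle-\langle c_n^2\rangle$ is the time average of $\langle q_n^2\rangle$, which is at most $K/m$ by (9). These bounds hold equally with $\lambda/2$ in place of $\lambda$, so $M$ is uniform. The same argument applies to the classical φ⁴ lattice, where $x_n=c_n$.

*Proof of Theorem 3.* The left inequality follows from Theorem 2. We prove the right one in three steps.

*Step 1: separated sites.* Let $|z|$ be the graph distance. We claim that

$$
\Psi_z^*\le K^{1+|z|}\Phi . \tag{14}
$$

For $z=0$ this is (11). In general, (6), (10) and (11) give $\Psi_z^*\le\bar\Psi_z+K\Phi$, where the bar denotes the time average.

Choose a neighbour $z'$ of $z$ with $|z'|=|z|-1$. Apply (13) at $n=k+z'$, first with $P=Oc_k$ and then with $P=c_k$. Multiply the second identity by $\langle O\rangle$ and subtract it from the first. The remaining right side is $\langle c_k\,\partial O/\partial c_n\rangle\ge0$, so

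$$
2\sum_{n'}\sigma_{nn'}\langle O;c_kc_{n'}\rangle\le t\int_0^\beta\langle O;c_kV_0'(x_n(\tau))\rangle\,d\tau .
$$

Keep only $n'=k+z$, apply Lemma 1 to the quartic term, and sum over $k$. The result is $\bar\Psi_z\le K(\Psi_{z'}^*+\Psi_0^*)$. Induction proves (14).

A further use of Lemma 1 now gives

$$
\sum_k\langle O;p_k(\tau')^2\,p_{k+z}(\tau'')^2\rangle\le K^{1+|z|}\Phi . \tag{15}
$$

*Step 2: a lower bound for (5).* Integration by parts in (4), followed by (B), gives

$$
0\le G(u,w)-\langle q_uq_w\rangle_p\le\frac{3\lambda}2\int G(u,w')\big[p_{w'}^2+G(w',w')\big]G(w',w)\,dw'.
$$

Combine this with (S), where the quartic coefficient is $\lambda/2$. We obtain

$$
-\frac{\delta g}{\delta p_w^2}\ge\frac{3\lambda}2G(u,w)G(v,w)-e(w)-\int e(w,w')\,p_{w'}^2\,dw',
$$

with

$$
e(w,w')=\tfrac94\lambda^2\,G(w,w')\big[G(u,w)G(v,w')+G(u,w')G(v,w)\big],
$$

$$
e(w)=\int\Big[e(w,w')G(w',w')+\tfrac94\lambda^2\,G(u,w')G(v,w')G(w,w')^2\Big]dw'.
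$$

These kernels are nonnegative. Therefore

$$
g+\int\Big[\frac{3\lambda}2G(u,w)G(v,w)-e(w)\Big]p_w^2\,dw-\iint e(w,w')\,p_w^2p_{w'}^2\,dw\,dw'
$$

decreases with $p^2$, and (F) gives

$$
-\langle O;g\rangle\ge\int\Big[\frac{3\lambda}2G(u,w)G(v,w)-e(w)\Big]\langle O;p_w^2\rangle\,dw-\iint e(w,w')\langle O;p_w^2p_{w'}^2\rangle\,dw\,dw'. \tag{16}
$$

*Step 3: summation.* The one-site Dirichlet Green function is at most $K/m$. Expanding $G$ in powers of $\sigma$ therefore gives

$$G(n\tau,k\tau')\le(K/m)^{1+|n-k|}.$$

In (7) the sites of $u$ and $v$ are distinct neighbours. The three factors of $e(w,w')$ form a chain from $u$ to $v$, so they contain at least one spatial step. Their sum over $w,w'$ is thus $O(m^{-4})$, even with the weight $K^{1+|z|}$ from (15). The sum of $e(w)$ is $O(m^{-5})$.

For the main term of (16), use $\langle O;p_w^2\rangle\ge2F_{kk}(0)$, which follows from (6). Summing as in (12), we obtain

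$$
-\partial_s\langle O\rangle\ge\big(D(s)-Km^{-4}\big)\big(-\partial_r\langle O\rangle\big).
$$

Expansion of $G_l$ in $\sigma$ gives $D(s)=2s\Delta_0+O(m^{-4})$. Hence $\langle O\rangle$ does not increase with $s$ along the path $r(s)=r+(1-s^2)\Delta_0-(1-s)Km^{-4}$. Comparing its endpoints proves the theorem. ∎

Let $r_c$ and $r_c^{\,0}$ be the suprema of the ordered values of $r$ for the crystal and for the centroid lattice. Both stay bounded as $m\to\infty$, by (23) below. Theorem 3 therefore gives

$$
\boxed{\;r_c=r_c^{\,0}-\frac{d\lambda}{1260\,m^3t^5}+O(m^{-4})\;} \tag{17}
$$

at every fixed $\lambda,t>0$.

## 4. The quantum correction formula

Through second order in $1/m$, the centroid lattice is again a discrete φ⁴ model. The known classical curve $t_{\rm cl}(a)$ then suffices to locate the quantum transition. Define

$$
\alpha=1-\frac1{4mt}+\frac{4d-a}{240\,m^2t^3},\qquad \gamma=1-\frac{a}{80\,m^2t^3}. \tag{18}
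$$

**Theorem 4.** *Let $d\ge2$ and $\lambda=-r=a>0$. Fix a compact interval $I\subset(0,\infty)$ with $t_{\rm cl}(a)$ in its interior. For large $m$, the equation*

$$
\boxed{\;t=\frac{\alpha}{\gamma}\,t_{\rm cl}(\alpha a)\;} \tag{19}
$$

*has a unique root $t_*$ in $I$. For $t\in I$, the crystal is ordered if $t<t_*-Km^{-3}$ and disordered if $t>t_*+Km^{-3}$. Furthermore,*

$$\frac1{Km}\le t_{\rm cl}(a)-t_*\le\frac Km .$$

*The function $t_{\rm cl}$ is locally Lipschitz. At every point where it is differentiable,*

$$
t_*=t_{\rm cl}(a)-\frac1{4m}\Big(1+\frac{d\ln t_{\rm cl}}{d\ln a}\Big)+o(m^{-1}). \tag{20}
$$

We first expand the one-site potential, with control at all displacements. Put

$$
b_1=t\sum_{l\ne0}\frac1{m\omega_l^2}=\frac1{12mt},\qquad b_2=t\sum_{l\ne0}\frac1{(m\omega_l^2)^2}=\frac1{720\,m^2t^3},
$$

$$
r_2=r+3\lambda b_1-3\lambda\rho b_2,\qquad \rho_2=r_2+4d,\qquad\lambda_2=\lambda-9\lambda^2b_2 .
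$$

For $\lambda=-r=a$, these are $r_2=-\alpha a$ and $\lambda_2=\gamma a$.

**Lemma 2.** *For large $m$ and all real $c$,*

$$
-Km^{-3}(1+c^2)\le W''(c)-\rho_2-3\lambda_2c^2\le Km^{-3}(1+c^{16}). \tag{21}
$$

*Proof.* In this proof, averages refer to the tilted measure in (3). Since $V_0''\ge\rho$, its action has Hessian at least $\Gamma^{-1}=-m\partial_\tau^2+\rho$, which is positive on loops of zero average. Time translation invariance gives $\langle y(\tau)\rangle=0$.

The Brascamp–Lieb inequality [16] bounds the covariance of $y$ by $\Gamma$. It also bounds the absolute moments of $y(\tau)$ by those of the corresponding Gaussian. With $h=m^{-1/2}$, we therefore have $\langle|y(\tau)|^k\rangle\le K_kh^k$, uniformly in $c$. Write $\kappa=\rho+3\lambda c^2$.

*Upper bound.* Put $y=h\hat y$, so that the free law of $\hat y$ does not depend on $h$. The exponent in (3), apart from $\beta V_0(c)$, is

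$$
\int_0^\beta\Big[\frac\kappa2h^2\hat y^2+\lambda ch^3\hat y^3+\frac\lambda4h^4\hat y^4\Big]d\tau .
$$

The function $W$ is even in $h$. The first two Gaussian cumulants give its Taylor polynomial through $h^4$:

$$V_0(c)+\tfrac12\kappa b_1-\tfrac14\kappa^2b_2+\tfrac34\lambda b_1^2 .$$

The second derivative of this polynomial in $c$ is $\rho_2+3\lambda_2c^2$.

The derivative $\partial_h^6\partial_c^2W$ is a finite sum of cumulants with at most eight entries. Each entry has degree at most two in $c$. The moment bounds make this sum at most $K(1+c^{16})$ in absolute value, for all small $h$. Taylor's formula proves the upper bound.

*Lower bound.* Put $Y_k=t\int_0^\beta y^k\,d\tau$. Differentiating (3) gives

$$
W''=\kappa+3\lambda\langle y^2\rangle-\beta\,{\rm Var}(3\lambda cY_2+\lambda Y_3). \tag{22}
$$

Let $y_e$ be a real normalized Fourier mode of frequency $\omega$, and let $S$ be the one-site action. Integration by parts gives

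$$\langle y_e\,\partial_eS\rangle=1,\qquad \langle(\partial_eS)^2\rangle=m\omega^2+\kappa+3\lambda\langle y^2\rangle .$$

By the Cauchy–Schwarz inequality, $\langle y_e^2\rangle\ge(m\omega^2+\kappa+3\lambda\langle y^2\rangle)^{-1}$. Using $(1+x)^{-1}\ge1-x$ and summing over modes,

$$\langle y^2\rangle\ge b_1-\kappa b_2-Km^{-3}.$$

Next we use the following improved Poincaré inequality [17]. If the Hessian of the action is at least $\Gamma^{-1}$ and $\langle\nabla f\rangle=0$, then ${\rm Var}f\le\frac12\langle(\nabla f,\Gamma\nabla f)\rangle$. For $f=Y_2$ it gives

$${\rm Var}\,Y_2\le2t^2\,{\rm Tr}\,\Gamma^2\le2tb_2+Km^{-3}.$$

The moment bounds give ${\rm Var}\,Y_3\le Kh^6$ and $|\langle Y_2;Y_3\rangle|\le Kh^5$. The last covariance vanishes at $c=0$. Its derivative in $c$ is a third cumulant, bounded by $K(|c|h^7+h^8)$. Integrate this bound for $|c|\le1/h$, and use the bound $Kh^5$ for $|c|>1/h$. In both cases $|\langle Y_2;Y_3\rangle|\le K|c|h^6$.

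Substitution in (22) gives

$$W''\ge\kappa+3\lambda(b_1-\kappa b_2)-18\lambda^2b_2c^2-Km^{-3}(1+c^2),$$

which is the lower bound. ∎

*Proof of Theorem 4.* Consider the classical lattice with potential $V_0(x)+\nu x^{18}/18$, where $0\le\nu\le1$. By (G), $\langle O\rangle$ decreases in each of $r,\lambda,\nu$. By Lemma 1, its derivatives in $\lambda$ and $\nu$ are at most $K|\partial_r\langle O\rangle|$ in absolute value. A small change of $\lambda$ or $\nu$ can thus be compensated by a proportional change of $r$.

Integrate (21) from $c=0$, where $W'=0$. For $c\ge0$,

$$
(\rho_2-Km^{-3})c+(\lambda_2-Km^{-3})c^3\le W'(c)\le(\rho_2+Km^{-3})c+\lambda_2c^3+Km^{-3}c^{17}.
$$

Apply (F) and then the compensation just described. This places the centroid lattice between two classical φ⁴ lattices. By Theorem 2 and $\Delta=O(m^{-3})$, the same holds for the crystal:

$$
\langle O\rangle^{\rm cl}_{\lambda_2,\;r_2+Km^{-3}}\le\langle O\rangle_{s,r}\le\langle O\rangle^{\rm cl}_{\lambda_2,\;r_2-Km^{-3}},\qquad s=0,1. \tag{23}
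$$

After rescaling $x$ by $\sqrt t$, the classical model depends only on $r$ and $\lambda t$. Let $R(\lambda t)$ be its critical value of $r$. For $d\ge2$, the standard high-temperature and Peierls arguments [18] show that $R$ is finite and that $0<t_{\rm cl}(a)<\infty$. The compensation argument shows that $R$ is locally Lipschitz.

We also need $R$ to decrease at a nonzero rate. Let $M_2=\langle x_n^2\rangle$, which by (G) is at least its positive one-site value. The function $f=x_n^2(x_n^2-M_2)$ has nonnegative mean. Hence $f-\langle f\rangle$ changes sign once as $|x_n|$ grows, from negative to positive. The conditional average of $O$ given $|x_n|$ is increasing, so $\langle O;f\rangle\ge0$. This says that

$$\langle O;x_n^4\rangle\ge M_2\langle O;x_n^2\rangle .$$

Thus the difference quotients of $R$ lie locally between $-K$ and $-1/K$. Since $t_{\rm cl}(a)=R^{-1}(-a)/a$, the function $t_{\rm cl}$ is locally Lipschitz.

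Finally set $\psi(t)=-\alpha a-R(\gamma at)$. For large $m$, its difference quotients on $I$ lie between $1/K$ and $K$, and

$$\psi(t_{\rm cl})=\frac a{4mt_{\rm cl}}+O(m^{-2}).$$

So $\psi$ has a unique root, which lies below $t_{\rm cl}$ at a distance of order $1/m$. The equation $\psi=0$ is (19).

By (23), the crystal is ordered where $\psi<-Km^{-3}$ and disordered where $\psi>Km^{-3}$. This gives the stated window around $t_*$. Expanding (19) at a point of differentiability gives (20). ∎

## 5. Experimental data and discussion

Ref. [1] assigns model parameters to three ferroelectrics. Substitution into (8), with $d=3$, gives the following bounds. They concern the model with these parameters, and say nothing about how well it describes each material.

| Material | $a$ | $m$ | Temperatures | Bound on $\Delta/a$ |
|---|---|---|---|---|
| Sn₂P₂S₆ | 21 | 12 | $t\ge6$ | $2\times10^{-10}$ |
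| SrTiO₃ | 0.2 | 0.3 | $t\ge2$ | $3\times10^{-3}$ |

In these ranges, the quantum crystal can be replaced by the centroid lattice with little loss. Essentially all of the MF error then comes from treating a classical lattice in mean field.

For KH₂PO₄, with $a=250$ and $m=0.1$, the condition $\varepsilon<1$ already requires $t>7.9$. At lower temperatures only the one-sided bound of Theorem 1 applies.

The $1/m$ term in (18) is the Feynman–Hibbs correction used in [1]. Theorem 4 shows that it holds for the true transition at every anharmonicity, and supplies the next term. No assumption about classical critical exponents is needed. Equation (17) reaches one order further, provided the full potential $W$ is retained.

The two-sided results do not extend to $t\to0$ at fixed mass, and the constants in Theorems 3 and 4 are not claimed to be uniform as $a\to0$ or $a\to\infty$. The critical point of the classical comparison lattice is an input and is not calculated here.
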